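# Tight closure and solid closure are contained in continuous closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Steinbuch proved that, in a normal affine $\mathbb C$-algebra, the tight closure of an ideal primary to a maximal ideal lies in its continuous closure. They asked whether this holds for all ideals. We prove it for all ideals and submodules, for the larger solid closure, and on exactly the unibranch varieties. For tight closure, the continuous coefficients can be chosen real-analytic on the whole smooth locus. We also prove a sharp containment of solid closure in axes closure for Noetherian rings of any characteristic, including mixed characteristic.

## 1. Introduction

### Definitions

Let $R$ be a Noetherian ring, $A$ an $r\times n$ matrix over $R$ with image $N\subseteq R^r$, and $u\in R^r$. We study the system
$$Az=u. \tag{1}$$
Ideals are the case $r=1$. Submodules of finitely generated modules reduce to this setting by choosing a presentation. Put $\tilde A=(A\mid -u)$, and let $T=R[z_1,\dots,z_n]/(Az-u)$ be the forcing algebra.

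**Solid closure** [Ho]. A module $M$ over a domain $D$ is *solid* if $\operatorname{Hom}_D(M,D)\ne0$. We write $u\in N^{\rm sol}$ if $T\otimes_RD$ is solid over $D=\widehat{R_{\mathfrak m}}/\mathfrak q$ for every maximal ideal $\mathfrak m$ of $R$ and every minimal prime $\mathfrak q$ of $\widehat{R_{\mathfrak m}}$.

**Tight closure** [HH1, HH2] is denoted $N^*$. In characteristic zero it is defined by reduction modulo $p$. One has $N^*\subseteq N^{\rm sol}$ [Ho, Theorems 8.6 and 11.4]. The inclusion can be strict even in $\mathbb C[x,y,z]$ [Ro].

**Continuous closure** [Br]. Suppose $R$ is of finite type over $\mathbb C$, and let $X\subseteq\mathbb C^m$ be its set of complex points. Then $u\in N^{\rm cont}$ if (1) has a continuous solution $X\to\mathbb C^n$.

**Axes closure** [Br, EH]. Let $V_1,\dots,V_s$ be complete discrete valuation rings whose residue fields $k_i$ are finite extensions of a field $k$. The associated *test ring* $S\subseteq\prod V_i$ consists of the tuples whose residues all equal one element of $k$. These are the complete one-dimensional seminormal local rings [EH, Theorem 3.3]. Then $u\in N^{\rm ax}$ if (1) is solvable in $S$ for every map from $R$ to a test ring $S$.

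We call $S$ *separable* if every $k_i/k$ is separable. Regular curves meeting transversally give $k_i=k$.

### Previous results

The strongest earlier results I know are those of Brenner and Steinbuch [BS, Theorems 2, 3, 5, 6]:

- $I^*\subseteq I^{\rm cont}$ if $R$ is a normal affine $\mathbb C$-algebra and $I$ is primary to a maximal ideal.
- $I^*\subseteq I^{\rm ax}$ if $R$ is excellent and normal of characteristic $p$, its residue fields at maximal ideals are perfect, and $I$ is primary to a maximal ideal.
- $I^*\subseteq I^{\rm ax}$ for all ideals if $R$ is normal and of finite type over a perfect field, using test rings of finite type.

They observe that in the last statement it suffices for the seminormalization to be normal. Their main tool is the special tight closure decomposition of Huneke and Vraciu [HV], which Epstein [Ep] had extended to a class of analytically irreducible rings.

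Their first statement uses the equality $I^{\rm cont}=I^{\rm ax}$ of Epstein and Hochster for ideals primary to a maximal ideal. This equality fails for general ideals, already in three variables [EH, Example 9.2].

Brenner and Steinbuch ask the following questions [BS, Remarks 11, 13, 15].

1. Is $I^*\subseteq I^{\rm cont}$ for every ideal of a normal affine $\mathbb C$-algebra?
2. Are tight closure and solid closure contained in axes closure in normal Noetherian rings?
3. Does some class of continuous functions define a tight closure type theory that is trivial on smooth varieties?

### New results

A function on a Zariski locally closed set $U\subseteq X$ is *real-regular* if it equals $p/q$, where $p,q$ are polynomials in the coordinates and their conjugates and $q$ has no zero on $U$. A function on $X$ is *stratified-regular* if it is continuous, and is real-regular on each member of a finite partition of $X$ into Zariski locally closed sets. Such functions are semialgebraic, hence locally Hölder.

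**Theorem A.** *Let $R$ be a domain of finite type over $\mathbb C$. Suppose that $X$ is unibranch, that is, its normalization map is bijective. For example, $R$ may be normal.*

1. *We have $N^*\subseteq N^{\rm sol}\subseteq N^{\rm cont}$ for every $N$. More precisely, if $u\in N^{\rm sol}$, then (1) has a stratified-regular solution.*
2. *If $u\in N^*$, the solution can in addition be chosen real-regular on the whole smooth locus $X_{\rm reg}$.*

*Conversely, if $X$ is not unibranch, then $I^*\not\subseteq I^{\rm cont}$ for some ideal $I$ primary to a maximal ideal.*

Since a normal Noetherian ring is a finite product of normal domains, this answers Question 1. Part 2 gives an answer to Question 3 (Corollary 8).

Call a Noetherian local ring *formally unibranch* if the normalization of its reduced completion is local, with purely inseparable residue field extension. Excellent normal local rings are formally unibranch.

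**Theorem B.** *Let $R$ be any Noetherian ring and let $u\in N^{\rm sol}$. Let $R\to S$ be a map to a test ring, and let $P$ be the preimage of its maximal ideal. Suppose that $R_P$ is formally unibranch, and that either $\kappa(P)$ is perfect or $S$ is separable. Then (1) is solvable in $S$.*

*Conversely, suppose $\mathfrak m$ is maximal and $R_{\mathfrak m}$ is not formally unibranch. Then $I^{\rm sol}S\ne IS$ for some $\mathfrak m$-primary ideal $I$ and some map to a separable test ring $S$.*

For an excellent normal ring $R$, we therefore get $I^{\rm sol}\subseteq I^{\rm ax}$ in each of these cases:

- $R\supseteq\mathbb Q$ and $I$ is arbitrary;
- $I$ is primary to a maximal ideal with perfect residue field, in any characteristic;
- $I$ and the characteristic are arbitrary, and only separable test rings are used.

Section 7 shows that the unrestricted form of Question 2 has a negative answer.

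Both theorems rest on one property. Let $B$ be an $R$-algebra and $Z\subseteq\operatorname{Spec}B$ a subset. For an $R$-algebra $S$ and a prime $\mathfrak p$ of $S$, let $Z_S(\mathfrak p)$ be the set of points of $\operatorname{Spec}(B\otimes_RS)$ that lie over $\mathfrak p$ and over a point of $Z$.

We say that $Z$ is *universally lower semicontinuous (universally lsc) at $P$* if
$$Z_S(\mathfrak p)\subseteq\overline{Z_S(\mathfrak p')}$$
for every $S$ and all primes $\mathfrak p'\subseteq\mathfrak p$ of $S$ with $\mathfrak p$ lying over $P$. We omit "at $P$" if this holds at every prime of $R$.

Define the *solid locus* of $B$ by
$$Z(B)=\{Q\in\operatorname{Spec}B:\ H^{\operatorname{ht}P}_P(B_Q)\neq0,\text{ where }P=Q\cap R\}.$$

**Theorem C.** *If $R_P$ is formally unibranch, then $Z(B)$ is universally lsc at $P$ for every $R$-algebra $B$.*

**Theorem D.** *Let $R$ be reduced and of finite type over $\mathbb C$. The following are equivalent.*

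- (i) *The system (1) has a continuous solution.*
- (ii) *It has a stratified-regular solution.*
- (iii) *Some universally lsc subset of $\operatorname{Spec}T$ maps onto $\operatorname{Spec}R$.*

Kollár [Ko] gave a different algebraic characterization of (i), and showed that (i) yields semialgebraic solutions. The analogue of (i)⇒(ii) for real polynomial systems is false [KN].

Theorem C is an analogue of Chevalley's criterion for universal openness [EGA IV, 14.4.4], and its proof uses Hochster's argument for the persistence of solidity. Section 4 is an algebraic version of the Glaeser refinement used by Fefferman and Kollár [FK]. Section 5 is a rational version of Michael's selection theorem, in the spirit of the extension results of [KN].

## 2. The solid locus

For a prime $P$ of height $h$ and any $R$-module $M$, put
$$\mathcal H_P(M)=H^h_{PR_P}(M_P)=H^h_{PR_P}(R_P)\otimes_RM.$$
This functor is right exact. The fibre of $Z(B)$ over $P$ is the support of $\mathcal H_P(B)$ in $\operatorname{Spec}B_P$. Hence, for $w\in B$,
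$$w\text{ vanishes on the fibre of }Z(B)\text{ over }P\iff\mathcal H_P(B_w)=0. \tag{2}$$

We use Hochster's criterion [Ho, Corollary 2.4]: a module $M$ over a complete local domain $(D,\mathfrak m)$ is solid if and only if $\mathcal H_{\mathfrak m}(M)\ne0$.

**Lemma 1.** *Let $(R,\mathfrak m)$ be Noetherian local and $M$ an $R$-module. Suppose that one of the following holds:*

- (a) *$M\otimes\hat R/\mathfrak q$ is solid for every minimal prime $\mathfrak q$ of $\hat R$;*
- (b) *$\hat R$ has only one minimal prime and $\mathcal H_{\mathfrak m}(M)\ne0$.*

*Then $\mathcal H_P(M)\neq0$ for every prime $P$ of $R$.*

*Proof.* In case (b) the minimal prime $\mathfrak q$ is nilpotent, so $\mathcal H_{\mathfrak m}(M)\otimes\hat R/\mathfrak q\neq0$. This is the top local cohomology of $M\otimes\hat R/\mathfrak q$. Thus (b) implies (a).

Assume (a), and let $h=\operatorname{ht}P$. Choose a prime $\mathfrak p$ minimal over $P\hat R$. By flatness it lies over $P$ and has height $h$. Choose a minimal prime $\mathfrak q\subseteq\mathfrak p$ with $\operatorname{ht}(\mathfrak p/\mathfrak q)=h$, and put $D=\hat R/\mathfrak q$.

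By solidity, $M\otimes D$ maps onto a nonzero ideal $J$ of $D$. A system of parameters of $R_P$ is also one of $D_{\mathfrak p}$. We obtain a surjection
$$\mathcal H_P(M)\otimes_{R_P}D_{\mathfrak p}=H^h_{\mathfrak p}(M\otimes D_{\mathfrak p})\longrightarrow H^h_{\mathfrak p}(J_{\mathfrak p}).$$
The target is nonzero by Grothendieck's nonvanishing theorem. ∎

**Lemma 2.** *Suppose $R_P$ is formally unibranch. Let $\mathfrak p$ be a prime of $R[y]=R[y_1,\dots,y_s]$ lying over $P$. Then the completion of $R[y]_{\mathfrak p}$ has only one minimal prime.*

*Proof.* Replacing $R$ by $\widehat{R_P}$ does not change this completion. The normalization $R^\nu$ of $R_{\rm red}$ is then finite over $R$ and local, with purely inseparable residue field extension. So exactly one prime $\mathfrak p^\nu$ of $R^\nu[y]$ lies over $\mathfrak p$.

Consequently $\widehat{R[y]_{\mathfrak p}}\otimes_RR^\nu$ is the completion of the excellent normal local ring $R^\nu[y]_{\mathfrak p^\nu}$. It is therefore a domain, and its spectrum maps onto $\operatorname{Spec}\widehat{R[y]_{\mathfrak p}}$. ∎

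**Lemma 3.** *The solid locus of the $R[y]$-algebra $B[y]$ is the preimage of $Z(B)$.*

*Proof.* We may assume that $y$ is one variable, that $(R,P)$ is local of dimension $h$, and that we are looking at the fibre over a prime $\mathfrak p\subset R[y]$ lying over $P$. Put $H=\mathcal H_P(B)$. Recall that the support of an arbitrary module commutes with flat base change.

If $\mathfrak p=PR[y]$, then $\mathcal H_{\mathfrak p}(B[y])=H\otimes_BB[y]_{\mathfrak p}$, and the claim follows.

Otherwise $\mathfrak p=(P,g)$ with $g$ monic, and $\mathfrak p$ is maximal of height $h+1$. Then
$$\mathcal H_{\mathfrak p}(B[y])=H^1_{(g)}(H[y])=\varinjlim_l\,H\otimes_BB[y]/(g^l).$$
The transition maps are injective because $g$ is monic. Each $B[y]/(g^l)$ is free over $B$. So every term, and hence the limit, has as its support the intersection of $V(g)$ with the preimage of $\operatorname{Supp}H$. ∎

**Proof of Theorem C.** Put $Z=Z(B)$, and let $S$ and $\mathfrak p'\subseteq\mathfrak p$ be as in the definition. Suppose that $w\in B\otimes_RS$ does not vanish identically on $Z_S(\mathfrak p)$. We must show that it does not vanish identically on $Z_S(\mathfrak p')$.

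Write $w=\sum b_i\otimes s_i$. Map $R[y]\to S$ by $y_i\mapsto s_i$, so that $w$ is the image of $\sum b_iy_i$. If a prime $\mathfrak r$ of $S$ contracts to $\mathfrak r_0\subset R[y]$, then $Z_S(\mathfrak r)\to Z_{R[y]}(\mathfrak r_0)$ is surjective, because it comes from a field extension. So we may assume $S=R[y]$.

By Lemma 3 and (2), we have $\mathcal H_{\mathfrak p}(B[y]_w)\ne0$. By Lemma 2, Lemma 1(b) applies over $S_{\mathfrak p}$. It gives $\mathcal H_{\mathfrak p'}(B[y]_w)\neq0$. Applying Lemma 3 and (2) again finishes the proof. ∎

Lemma 1(a), applied at each maximal ideal, also shows:
$$u\in N^{\rm sol}\ \Longrightarrow\ Z(T)\to\operatorname{Spec}R\text{ is surjective.} \tag{3}$$

## 3. Proof of Theorem B

Write $S\subseteq\prod V_i$ as in Section 1, and put $\kappa=\kappa(P)\subseteq k$. Fix algebraic closures $\bar\kappa\subseteq\bar k$ and $k$-embeddings $k_i\subseteq\bar k$. We will find solutions of (1) in the rings $V_i$ that have a common residue in $k^n$.

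By (3), the fibre of $Z(T)$ over $P$ is nonempty. It is a support, so it is stable under specialization in $\operatorname{Spec}(T\otimes\kappa)$ and contains a closed point. Let $W\subseteq\bar\kappa^n$ be the set of its $\bar\kappa$-valued points.

The set $W$ is nonempty and stable under $\operatorname{Aut}(\bar\kappa/\kappa)$. Its affine span is therefore defined over the perfect closure $\kappa'$ of $\kappa$. Choose a point $v\in(\kappa')^n$ in this span.

Let $K_i\subseteq V_i^{n+1}$ be the kernel of $\tilde A$. It is a direct summand. Let $\lambda$ be a linear form over $V_i$ that vanishes on $K_i$. Over the fraction field, $\lambda$ is a combination of the rows of $\tilde A$. So $\lambda(z,1)\in T\otimes V_i$ vanishes on the generic fibre. By Theorem C, the reduction $\bar\lambda$ satisfies $\bar\lambda(w,1)=0$ for all $w\in W$. Hence $\bar\lambda(v,1)=0$.

Put $k'=k\kappa'$, a purely inseparable extension of $k$. Under either hypothesis of the theorem, $k'$ is linearly disjoint from each $k_i$ over $k$. Choose a $k$-linear retraction $\pi:k'\to k$. It extends to a $k_i$-linear map $k_ik'\to k_i$, so $\bar\lambda(\pi v,1)=0$.

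This holds for all such $\lambda$. Hence $(\pi v,1)$ is the reduction of some $(g_i,t_i)\in K_i$. The vector $g_i/t_i$ solves (1) in $V_i$ and has residue $\pi v\in k^n$, independently of $i$. Together these vectors form a solution in $S$.

**The converse.** Let $R'=(\widehat{R_{\mathfrak m}})_{\rm red}$, with residue field $\kappa$ and normalization $R^\nu$. Since $R_{\mathfrak m}$ is not formally unibranch, $\dim R'>0$ and there are two distinct $R'$-algebra maps $\sigma_1,\sigma_2:R^\nu\to\bar\kappa$. Choose $t\in R^\nu$ with $\sigma_1(t)\ne\sigma_2(t)$. Write $t=a/b$, with $a\in R'$ and $b\in\mathfrak mR'$ a nonzerodivisor.

Each $\sigma_i$ lifts to a map $R^\nu\to V_i$ that does not kill $b$, where $V_i$ is a complete discrete valuation ring with residue field $\bar\kappa$. To construct it, take a one-dimensional quotient domain of the relevant local factor of $R^\nu$ in which $b\neq0$. Then normalize it and enlarge its residue field [EGA $0_{\rm III}$, 10.3.1].

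We obtain a local map $R'\to S=V_1\times_{\bar\kappa}V_2$. Since $\sigma_1(t)\neq\sigma_2(t)$, we have $a\notin bS$. Choose $l$ with $\mathfrak m^lS\subseteq bS$. Choose $a_0,b_0\in R$ congruent to $a,b$ modulo $\mathfrak m^lR'$, and put $I=(b_0)+\mathfrak m^l$.

Then $a_0\notin bS=IS$. On the other hand, $a_0\in IR^\nu$. Module-finite extension domains are solid, so $a_0\in I^{\rm sol}$. ∎

## 4. Refining families of linear spaces

In Sections 4–6, $R$ is reduced and of finite type over $\mathbb C$. We write $\mathcal X=\operatorname{Spec}R$ and $X=\mathcal X(\mathbb C)$. The letter $K$ denotes an algebraically closed extension field of $\mathbb C$. For a linear subspace $W\subseteq K^{n+1}$, put
$$W^{\rm aff}=\{v\in K^n:(v,1)\in W\}.$$

A *linear family* is a constructible set $L\subseteq\mathcal X\times\mathbb A^{n+1}$ whose fibre $L_x\subseteq K^{n+1}$ is a linear subspace for every geometric point $x\in\mathcal X(K)$.

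A linear family is a subbundle on each stratum of some finite stratification. Indeed, its geometric fibre at the generic point of an irreducible closed subset is Galois stable, hence defined over the function field. That fibre spreads out to a subbundle, which agrees with $L$ over a dense open set by constructibility. Noetherian induction gives the stratification.

Let $\mathrm{Gr}$ be the disjoint union of the Grassmannians of $\mathbb C^{n+1}$. The graph $\Gamma_0=\{(x,L_x)\}\subseteq\mathcal X\times\mathrm{Gr}$ is thus constructible. Let $\Gamma$ be its Zariski closure. Define the *refinement* $L'\subseteq L$ by
$$L'_x=\bigcap_{(x,W)\in\Gamma(K)}W.$$
The complement of $L'$ is the projection of $\{(x,W,\xi):(x,W)\in\Gamma,\ \xi\notin W\}$. By Chevalley's theorem, $L'$ is again a linear family. We call $L$ *stable* if $L'=L$.

Let $B$ be an $R$-algebra, $Z\subseteq\operatorname{Spec}B$, and $b\in B^n$. We say that $L$ *contains* $(Z,b)$ if $\beta(b)\in L_x^{\rm aff}$ for every map $\beta:B\to K$ with kernel in $Z$, where $x$ is the induced point of $\mathcal X(K)$.

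**Lemma 4.**

- (a) *Finitely many refinements turn any linear family into a stable one.*
- (b) *Suppose $L$ is stable and $x_j\to x$ in the Euclidean topology of $X$. Then $\operatorname{dist}(v,L_{x_j}^{\rm aff})\to0$ for every $v\in L_x^{\rm aff}$.*
- (c) *If $Z$ is universally lsc and $L$ contains $(Z,b)$, then $L'$ contains $(Z,b)$.*

*Proof.* (a) Let $L^j$ be the $j$-th refinement. Let $D_j\subseteq\mathcal X$ be the constructible set over which $L^j\neq L^{j+1}$. Refinement commutes with restriction to open sets, so $\overline{D_{j+1}}\subseteq\overline{D_j}$. These closures are eventually equal to one closed set $Y$.

If $Y$ were nonempty, a generic point $\eta$ of $Y$ would lie in $D_j$ for all large $j$. Then $\dim L^j_{\bar\eta}$ would decrease forever. So $Y$ is empty.

(b) Any limit point $W$ of the $L_{x_j}$ in the compact space $\mathrm{Gr}(\mathbb C)$ satisfies $(x,W)\in\Gamma$. By stability, $(v,1)\in W$. Hence there are vectors $(v_j,t_j)\in L_{x_j}$ converging to $(v,1)$, and then $v_j/t_j\to v$.

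(c) Take $\beta$ and $x$ as above, and let $(x,W)\in\Gamma(K)$. Choose an affine open $\operatorname{Spec}S\subseteq\Gamma$ containing the underlying point $\mathfrak p$ of $(x,W)$. Choose a minimal prime $\mathfrak p'\subseteq\mathfrak p$. Since $\Gamma_0$ is constructible and dense in $\Gamma$, it contains $\mathfrak p'$.

Let $\lambda$ be a linear form over $S$ that vanishes on the tautological subbundle. Since $L$ contains $(Z,b)$ and $\mathfrak p'\in\Gamma_0$, the element $\lambda(b,1)\in B\otimes_RS$ vanishes on $Z_S(\mathfrak p')$. It therefore vanishes on $Z_S(\mathfrak p)$, and in particular at the point given by $\beta$ and $(x,W)$. Such forms $\lambda$ cut out the tautological subbundle, so $(\beta(b),1)\in W$. ∎

## 5. Rational selections

**Lemma 5.** *Let $Y\subseteq X$ be Zariski closed and $U=X\setminus Y$. Let $G:X\to\mathbb C^n$ be continuous, and real-regular on $U$. Let $\Phi$ be a matrix over $R$ with $n+1$ rows such that $E_x=(\operatorname{im}\Phi(x))^{\rm aff}$ is nonempty for all $x\in U$. Suppose that $\operatorname{dist}(G(x),E_x)\to0$ whenever $x\in U$ tends to a point of $Y$.*

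*Then there is a continuous $g:X\to\mathbb C^n$ that equals $G$ on $Y$, is real-regular on $U$, and satisfies $g(x)\in E_x$ for all $x\in U$.*

*Proof.* Write $\dagger$ for the conjugate transpose. Let $\tau$ be the last row of $\Phi$, which is nowhere zero on $U$, and let $\Phi_0$ consist of the other rows. Put
$$g_0=\Phi_0\tau^\dagger/|\tau|^2,\qquad F=\Phi_0\bigl(1-\tau^\dagger\tau/|\tau|^2\bigr).$$
Both are real-regular on $U$, and $E_x=g_0(x)+\operatorname{im}F(x)$. If $Y$ is empty, take $g=g_0$. Assume now that $Y\ne\emptyset$.

For $x\in U$ and $0<\delta\le1$, put
$$g(x,\delta)=g_0+FF^\dagger(FF^\dagger+\delta)^{-1}(G-g_0)\in E_x,$$
$$e(x,\delta)=|G(x)-g(x,\delta)|=\bigl|\delta(FF^\dagger+\delta)^{-1}(G-g_0)\bigr|.$$
The function $e$ is continuous and semialgebraic. Diagonalizing $FF^\dagger$ shows that $e$ is nondecreasing in $\delta$, and that it tends to $e_0(x)=\operatorname{dist}(G(x),E_x)$ as $\delta\to0$. We will choose $\delta$ as a sufficiently small real-regular function of $x$.

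Put $d(x)=\min(1,\operatorname{dist}(x,Y))$ and
$$\varepsilon(x)=d(x)+\sup\{e_0(x'):x'\in X,\ |x'-x|<d(x)/2\}.$$
This is finite, because $e_0\le|G-g_0|$ and the closed ball in question is a compact subset of $U$. It is semialgebraic, and it tends to $0$ as $x$ tends to a point of $Y$. Define the semialgebraic function
$$\delta_0(x)=\sup\{\delta\in(0,1]:e(x,\delta)<\varepsilon(x)\}.$$

This function is locally bounded below on $U$ by positive constants. Indeed, given $x\in U$, choose $\delta$ with $e(x,\delta)<e_0(x)+d(x)$. For all $x'$ close to $x$ we then have $e(x',\delta)<e_0(x)+d(x')\le\varepsilon(x')$.

Let $h_1,\dots,h_s$ generate the ideal of $Y$, and put
$$\theta(x)=1+|x|^2+1\big/\textstyle\sum_i|h_i(x)|^2.$$
The sets $\{\theta\le t\}\subseteq U$ are compact. So
$$t\longmapsto\sup\bigl(\{1\}\cup\{1/\delta_0(x):\theta(x)\le t\}\bigr)$$
is finite, nondecreasing and semialgebraic. Semialgebraic functions of one variable have polynomial growth [BCR, Proposition 2.6.1]. Hence this function is less than $ct^l$ for all $t\ge1$, for some $c>0$ and $l\in\mathbb N$.

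The function $\delta(x)=1/(c\,\theta(x)^l)$ is real-regular on $U$ and satisfies $0<\delta<\delta_0$. Put $g(x)=g(x,\delta(x))$ on $U$, and $g=G$ on $Y$. Then $g$ is real-regular on $U$, and $|g-G|<\varepsilon$ there. So $g$ is continuous on $X$. ∎

**Proposition 6.** *Let $L$ be a stable linear family with $L_x^{\rm aff}\neq\emptyset$ for all $x\in X$. For every Zariski closed $Y\subseteq X$ there is a stratified-regular $G:X\to\mathbb C^n$ that is real-regular on $X\setminus Y$ and satisfies $G(x)\in L_x^{\rm aff}$ for all $x\in Y$.*

*Proof.* We use Noetherian induction on $Y$. For $Y=\emptyset$, take $G=0$. Otherwise choose a closed $Y_1\subsetneq Y$ such that $L$ is a subbundle over $Y\setminus Y_1$. Let $G_1$ be the function given by the induction hypothesis for $Y_1$.

Let the columns of $\Phi$ generate the module
$$\{s\in R^{n+1}:s(x)\in L_x\text{ for all }x\in Y\setminus Y_1\}.$$
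Clearing denominators in local sections shows that $\operatorname{im}\Phi(x)=L_x$ for $x\in Y\setminus Y_1$. For $x\notin Y$ we have $\operatorname{im}\Phi(x)=\mathbb C^{n+1}$.

Thus $L_x\subseteq\operatorname{im}\Phi(x)$ for all $x\notin Y_1$. By Lemma 4(b) and the continuity of $G_1$, the hypotheses of Lemma 5 hold for $Y_1$, $G_1$ and $\Phi$. That lemma provides $G$. ∎

## 6. Proofs of Theorems D and A

### Proof of Theorem D

The implication (ii)⇒(i) is trivial. Let $L$ be the stable family obtained by repeatedly refining the family $x\mapsto\ker\tilde A(x)$.

(iii)⇒(ii). Let $Z$ be as in (iii). The initial family contains $(Z,z)$, so $L$ does too, by Lemma 4(c). Since $Z$ maps onto $\mathcal X$, the last coordinate does not vanish identically on any $L_x$. Hence $L_x^{\rm aff}\ne\emptyset$ for all $x\in X$. Apply Proposition 6 with $Y=X$.

(i)⇒(iii). Let $g$ be a continuous solution. If a linear family contains $(g(x),1)$ for all $x\in X$, then so does its refinement, because $\Gamma(\mathbb C)$ is the Euclidean closure of $\Gamma_0(\mathbb C)$. So $g(x)\in L_x^{\rm aff}$ for all $x\in X$. The constructible set
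$$Z=\{(x,v):v\in L_x^{\rm aff}\}\subseteq\operatorname{Spec}T$$
therefore maps onto $\mathcal X$.

Given $S$ and $\mathfrak p'\subseteq\mathfrak p$, choose a map $S\to V$ with kernel $\mathfrak p'$ and centre $\mathfrak p$, where $V$ is a valuation ring with algebraically closed fraction field. Let $\eta$ and $x$ be the generic and special geometric points of $\mathcal X$ so obtained.

The subspace $L_\eta$ extends to a direct summand $\mathcal W\subseteq V^{n+1}$, which gives a $V$-point of $\Gamma$. By stability, the special fibre of $\mathcal W$ contains $L_x$. In particular, the last coordinate maps $\mathcal W$ onto $V$. So the condition $(v,1)\in\mathcal W$ defines an affine space over $V$.

This affine space maps to $\operatorname{Spec}(T\otimes S)$. Its generic fibre is dense and maps into $Z_S(\mathfrak p')$. The image of its special fibre contains $Z_S(\mathfrak p)$. Hence $Z$ is universally lsc. ∎

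### Proof of Theorem A, part 1

The normalization of $\mathcal X$ is bijective on complex points, hence universally injective. Since $R$ is excellent, normalization commutes with localization and completion. So every $R_P$ is formally unibranch.

If $u\in N^{\rm sol}$, then $Z(T)$ is universally lsc by Theorem C, and it maps onto $\mathcal X$ by (3). Apply Theorem D. ∎

### Proof of Theorem A, part 2

The hypothesis $u\in N^*$ provides a finitely generated subring $\Lambda\subset\mathbb C$ and a model $R_\Lambda$ of $R$ over which $A$ and $u$ are defined. In the closed fibres $R_\mu$ we have $u_\mu\in N_\mu^*$ for all $\mu$ in a Zariski dense set $\Delta$ of maximal ideals of $\Lambda$. The usual definition also requires $\Delta$ to be open, but we will not need this.

Recall that an algebra $B$ over a local ring $(D,\mathfrak m)$ is *balanced big Cohen–Macaulay* if $\mathfrak mB\ne B$ and every system of parameters of $D$ is a regular sequence on $B$. We use two published facts.

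- If $D$ is a complete local domain of characteristic $p$ and $u\in N^*$ over $D$, then (1) is solvable in a balanced big Cohen–Macaulay $D$-algebra [Ho, Theorem 11.1].
- If $\mathfrak mB\neq B$ and one system of parameters is regular on $B$, then the $\mathfrak m$-adic completion of $B$ is balanced big Cohen–Macaulay [BH, Corollary 8.5.3].

The next lemma is essentially known; compare [Ho, §11] and the ultraproduct constructions in [Sc, DR]. We include a proof.

**Lemma 7.** *For every maximal ideal $\mathfrak m$ of $R$, the system (1) is solvable in a balanced big Cohen–Macaulay $R_{\mathfrak m}$-algebra $B$. For any such $B$, the algebra $B_P$ is flat over $R_P$ whenever $P\subseteq\mathfrak m$ and $R_P$ is regular.*

*Proof.* Choose $x_1,\dots,x_d\in R$ forming a system of parameters of $R_{\mathfrak m}$. We may enlarge $\Lambda$. By generic flatness the maximal ideals over $\Delta$ remain dense, and extending the residue fields preserves membership in tight closure.

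We may thus assume that $\mathfrak m$ comes from the kernel $\mathfrak m_\Lambda$ of a map $R_\Lambda\to\Lambda$, and that $x_i\in\mathfrak m_\Lambda$. By semicontinuity of fibre dimension, we may also assume that the $x_i$ form a system of parameters of every $R_\mu$ at the corresponding point.

For $\mu\in\Delta$, complete $R_\mu$ at this point and divide by a minimal prime with $d$-dimensional quotient. The tight closure relation persists. The first fact gives an $R_\mu$-algebra $B_\mu$ with three properties: (1) is solvable in $B_\mu$; the sequence $x_1,\dots,x_d$ is regular on $B_\mu$; and $\mathfrak m_\Lambda B_\mu\neq B_\mu$.

Take an ultrafilter on $\Delta$ containing all its nonempty relatively open subsets. The three properties are first-order, so they pass to the ultraproduct $B_\infty$ of the $B_\mu$. Every nonzero element of $\Lambda$ is invertible in $B_\infty$. Thus $B_\infty\otimes_{\operatorname{Frac}\Lambda}\mathbb C$ is an $R$-algebra with the same three properties. Localize it at $\mathfrak m$ and complete to obtain $B$.

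Now let $P\subseteq\mathfrak m$ have height $h$, with $R_P$ regular. Since $R_{\mathfrak m}$ is a catenary domain, $P$ contains $h$ elements that are part of a system of parameters of $R_{\mathfrak m}$. Hence $\operatorname{Ext}^i_{R_P}(\kappa(P),B_P)=0$ for $i<h$. By self-duality of the Koszul complex, $\operatorname{Tor}_j^{R_P}(\kappa(P),B_P)=0$ for $j>0$. The same holds at every prime $P'\subseteq P$.

If $B_P$ were not flat, there would be a largest $j>0$ for which the functor $\operatorname{Tor}_j^{R_P}(-,B_P)$ is nonzero. It would be nonzero on some $R_P/P'R_P$. Being left exact, it would then be nonzero on $\kappa(P')$, a contradiction. ∎

Let the columns of $\Phi$ generate the kernel of $\tilde A:R^{n+1}\to R^r$. Define a linear family by
$$L^0_x=\begin{cases}\operatorname{im}\Phi(x)&\text{if $x$ lies in the smooth locus,}\\ \ker\tilde A(x)&\text{otherwise.}\end{cases}$$
Let $L\subseteq L^0$ be the stable family obtained by repeated refinement.

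Fix a maximal ideal $\mathfrak m$. Take $B$ and a solution $b\in B^n$ from Lemma 7. At a regular prime $P\subseteq\mathfrak m$, flatness shows that $(b,1)$ lies in the image of $\Phi$ over $B_P$. So $L^0$ contains $(Z(B),b)$. By Theorem C and Lemma 4(c), so does $L$.

Since $B$ is big Cohen–Macaulay, $\mathcal H_{\mathfrak m}(B)\ne0$, so $Z(B)$ has a point over $\mathfrak m$. As $\mathfrak m$ was arbitrary, $L_x^{\rm aff}\ne\emptyset$ for all $x\in X$.

Apply Proposition 6 with $Y=X\setminus X_{\rm reg}$ to obtain $G$. On $X_{\rm reg}$ we have $L_x\subseteq\operatorname{im}\Phi(x)$. By Lemma 4(b), Lemma 5 therefore applies to $Y$, $G$ and $\Phi$. The resulting function $g$ solves (1) everywhere, is stratified-regular, and is real-regular on $X_{\rm reg}$. ∎

### Proof of the converse in Theorem A

Suppose that two distinct points $y_1,y_2$ of the normalization lie over $x\in X$. Choose $t=a/b$ in the normalization of $R$, with $a,b\in R$ and $t(y_1)\ne t(y_2)$. Then $b(x)=0$. The element $a$ is integral over $(b)$, so $a\in(b)^*$ by the tight closure Briançon–Skoda theorem [HH1, Theorem 5.4].

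Choose holomorphic arcs through $y_1$ and $y_2$ on which $b$ is not identically zero. Let $l$ exceed the order of $b$ on both arcs, and put $I=(b)+\mathfrak m_x^l$. Then $a\in I^*$.

Suppose that $a=gb+\sum g_jf_j$, with $f_j\in\mathfrak m_x^l$ and $g,g_j$ continuous. Divide by $b$ and pass to the limit along each arc. This gives $t(y_1)=g(x)=t(y_2)$, a contradiction. So $a\notin I^{\rm cont}$. ∎

**Corollary 8.** *Let $X$ be a unibranch affine variety. Let $\mathcal A(X)$ be the ring of continuous functions on $X$ that are real-regular on $X_{\rm reg}$. The closure operation $I^{\mathcal A}=I\mathcal A(X)\cap R$ satisfies*
$$I^*\subseteq I^{\mathcal A}\subseteq I^{\rm cont}.$$
*If $X$ is smooth, then $I^{\mathcal A}=I$ for every ideal $I$.*

*Proof.* The first inclusion is part 2 of Theorem A, and the second is clear. Suppose that $X$ is smooth and $f=\sum g_if_i$, with $f_i\in I$ and $g_i\in\mathcal A(X)$. At any point, expand this equation as a power series in local holomorphic coordinates $\zeta$ and their conjugates $\bar\zeta$. Setting $\bar\zeta=0$ gives $f\in I\widehat{R_{\mathfrak m}}$. This holds for every $\mathfrak m$, so $f\in I$. ∎

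Thus $I^{\mathcal A}$ inherits colon-capturing and the Briançon–Skoda theorem from tight closure. We do not claim that it is persistent under arbitrary ring maps. Together with Roberts's example [Ro], the corollary shows that part 2 of Theorem A fails for solid closure.

## 7. Limits of the containments

**The residue field hypothesis in Theorem B is needed.** This example is modelled on one of Epstein [Ep, §4]. Let $k=\mathbb F_p(t)$ and
$$R=k[x,y,z]/(x^p-ty^p-z^{p+1}).$$
Differentiating the equation with respect to $t$ and $z$ shows that $R$ is regular away from the origin. As a two-dimensional hypersurface, it is therefore normal. Since $x^p\in(y^p,z^p)$, we have $x\in(y,z)^*$.

Map $R$ to the test ring $S=k+s\,k(t^{1/p})[[s]]$ by $(x,y,z)\mapsto(t^{1/p}s,\,s,\,0)$. Then $x\notin(y,z)S$. So $I^*\not\subseteq I^{\rm ax}$ can occur in an excellent normal ring when inseparable test rings are allowed.

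**Normality alone is not enough.** Nagata constructed a normal Noetherian local domain whose completion has two minimal primes [Na, Appendix, Example 7]. By the converse in Theorem B, solid closure is not contained in axes closure in this ring, even with separable test rings.

**Test rings cannot be replaced by Stanley–Reisner rings.** This answers the question in [BS, Remark 14]. Let
$$R=\mathbb C[t,(1+3t)^{-1},x,y,z]\big/\bigl(xyz+t(x^3+y^3+z^3)\bigr).$$
At a singular point we have $x^3+y^3+z^3=xyz=0$. If, say, $z=0$, then the $z$-derivative gives $xy=0$, so $x=y=0$. Thus the singular locus has codimension two, and $R$ is normal.

Put $I=(x-y,x-z)$. The defining equation is a cubic form in $x$, $x-y$, $x-z$ in which $x^3$ has the unit coefficient $1+3t$. So $x$ is integral over $I$. The Briançon–Skoda theorem gives $x^2\in\overline{I^2}\subseteq I^*$.

However, the Stanley–Reisner ring $S=R/(t)=\mathbb C[x,y,z]/(xyz)$ has $S/IS=\mathbb C[x]/(x^3)$. Hence $x^2\notin IS$.
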